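\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TV}{\mathsf{V}}
\newcommand{\cantor}{\mathfrak{C}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}

\title[Bounded cohomology of weighted covers]
      {Bounded cohomology of weighted covers\\ and the limits of the vanishing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
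  We extend the vanishing theorem and the nerve theorem of Gromov and
  Ivanov to open covers whose members need not be amenable or boundedly
  acyclic. Such members are counted with a weight, and nothing is
  required of the intersections in which they take part. We also show
  that none of the remaining hypotheses can be dropped. In particular,
  in every dimension at least~$4$ there is a closed manifold with
  positive simplicial volume that is the union of two open sets with
  boundedly acyclic fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

Bounded cohomology has no Mayer--Vietoris sequence in general, but open
covers still constrain its image in ordinary cohomology. Gromov showed
that an amenable cover of multiplicity at most~$n$ forces this image to
vanish in degree~$n$~\cite{vbc}, and Ivanov showed that the image comes
from the nerve~\cite{ivanov}. L\"oh and Sauer proved both statements by
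means of classifying spaces, assuming for the second that all
intersections are connected~\cite[Theorem~1.1]{loehsauer}. We prove the
following extension.

\begin{thm}\label{thm:main}
  Let $X$ be a path-connected CW-complex, let $n \geq 1$, let $U$ be an
  open cover of~$X$ with nerve~$N$, and let $w \colon U \to \N_{\geq 1}$
  be a weight function. Assume:
  \begin{enumerate}
  \item[(H)] Every member~$V$ with $w(V) \geq 2$ is $w(V)$-amenable in~$X$.
  \item[(L)] If $0 \leq p \leq n-2$, if $V_0,\dots,V_p$ are distinct
    members of weight~$1$, and if $W$ is a path component of
    $V_0 \cap \dots \cap V_p$, then $H_b^{n-p}(\Gamma_W;\R) = 0$.
    When $\{V_0,\dots,V_p\}$ is a maximal simplex of~$N$, it suffices
    that the comparison map of~$\Gamma_W$ is zero in degree~$n-p$.
  \item[(W)] Every simplex of~$N$ with at most~$n$ vertices has total
    weight at most~$n$.
  \end{enumerate}
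  Then the comparison map $c_X^n \colon H^n_b(X;\R) \to H^n(X;\R)$ has
  the following properties.
  \begin{enumerate}
  \item If all intersections of $n+1$ distinct members are path-connected
    or empty, then $c^n_X$ factors linearly through the nerve map
    $\nu \colon X \to |N|$:
    \[ \xymatrix{
      H^n_b(X;\R) \ar[r]^-{c^n_X} \ar@{-->}[dr] & H^n(X;\R) \\
      & H^n(|N|;\R) \ar[u]_-{H^n(\nu;\R)} } \]
  \item If the multiplicity of~$U$ is at most~$n$, then $c^n_X = 0$.
  \end{enumerate}
\end{thm}

Here, $\Gamma_W$ is the image of~$\pi_1(W)$ in $\Gamma := \pi_1(X)$; we
call it the \emph{$\pi_1$-image} of~$W$. Members of~$U$ need not be
connected. A subset $V \subset X$ is \emph{$k$-amenable in~$X$} if the
canonical map
\[ H_b^k(\Gamma;E) \to H^k(\Gamma;E) \to H^k(V;E) \]
is zero for every dual Banach $\Gamma$-module~$E$. A group is
\emph{$k$-amenable} if its comparison map is zero in degree~$k$ for all
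such coefficients. For $k=1$ this is amenability, by Johnson's
theorem~\cite{johnson}\cite[Section~3.4]{frigerio}. For $k\geq 2$ the
condition concerns ordinary cohomology classes and allows large bounded
cohomology. For instance, $F/[R,R]$ is $2$-amenable for every normal
subgroup~$R$ of a free group~$F$, although it has the same bounded
cohomology as~$F/R$ (Lemma~\ref{lem:magnus}). An amenable cover with
$w \equiv 1$ satisfies (H), (L) and~(W) for every~$n$. Hence
Theorem~\ref{thm:main} contains the theorem of L\"oh and Sauer.

Previous extensions replace amenability by \emph{bounded acyclicity},
that is, by the vanishing of real bounded cohomology in positive
degrees. Ivanov requires this of the $\pi_1$-images of all finite
intersections~\cite{ivanovleray}. Li, L\"oh and Moraschini require a
uniform version for intersections of conjugates of the
$\pi_1$-images~\cite{llm}, and Capovilla, Casali and Moraschini treat
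universally boundedly acyclic covers~\cite{ccm}. Raptis gives a
factorisation for general homotopy colimits~\cite{raptis}.

For $w \equiv 1$, Theorem~\ref{thm:main} and its abstract version
(Theorem~\ref{thm:abstract}) refine the absolute cases
of~\cite{ivanovleray,llm} degree by degree; this refinement could also
be extracted from Raptis' factorisation. The new feature is the presence
of members of higher weight. They can be combined with boundedly acyclic
members, and \emph{no} hypothesis is made on any intersection that
involves one of them. The closest work in this direction is due to
Espinosa Baro and Mescher~\cite{ebm}. They show that the higher Johnson
classes are universal for dual coefficients, and they use these classes
to bound the amenable category from below. If the sum of \emph{all}
weights is at most~$n$ and the members of weight~$1$ are amenable, then
vanishing also follows from their universality theorem and the
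Lusternik--Schnirelmann cup product argument.

One would like to dispense with intersections in~(L) as well, and to
assume only that each member has boundedly acyclic $\pi_1$-image. By
Theorem~\ref{thm:main}, this is enough in degrees $n \leq 2$. We show
that it is not enough in any higher degree, even for covers by two sets.
We are not aware of an earlier counterexample.

\begin{thm}\label{thm:manifold}
  For every $n \geq 4$, there is an oriented closed connected smooth
  $n$-manifold~$M$ with positive simplicial volume and an open cover
  $M = V_0 \cup V_1$ with the following properties: $V_0$, $V_1$ and
  $V_0 \cap V_1$ are connected, and $\pi_1(V_0)$ and $\pi_1(V_1)$ are
  boundedly acyclic and inject into~$\pi_1(M)$.
\end{thm}

More precisely, the condition that (L) imposes on maximal simplices is
the exact one, for every group and at every depth:

\begin{thm}\label{thm:converse}
  Let $C$ be a group and let $p,q \geq 1$. The following are equivalent.
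  \begin{enumerate}
  \item The comparison map $H^q_b(C;\R) \to H^q(C;\R)$ is zero.
  \item We have $c_X^{p+q} = 0$ for every path-connected CW-complex~$X$
    that has an open cover by $p+1$ sets of the following kind: all
    intersections are non-empty and path-connected, all intersections of
    at most~$p$ members have boundedly acyclic $\pi_1$-image, and the
    intersection of all members has $\pi_1$-image isomorphic to~$C$.
  \end{enumerate}
\end{thm}

Let $C$ be the fundamental group of an oriented closed hyperbolic
$(n-p)$-manifold. Then Theorem~\ref{thm:converse} shows that (L) cannot
be omitted for any single $p \in \{1,\dots,n-2\}$. For $p=0$ this is
shown by the trivial cover of a hyperbolic $n$-manifold.
Theorems~\ref{thm:manifold} and~\ref{thm:converse} rest on a norm
estimate for the Mayer--Vietoris boundary map of an amalgam
(Theorem~\ref{thm:mv}).

Classes of positive $\ell^1$-seminorm survive in $\ell^1$-homology. So
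these examples also rule out a version of the $\ell^1$-homological
vanishing theorem~\cite[Theorem~1.2]{loehsauer} for covers by boundedly
acyclic sets. We do not prove an $\ell^1$-homological counterpart of
Theorem~\ref{thm:main}.

\subsection{Three borderline examples}

The remaining hypotheses of Theorem~\ref{thm:main} are needed too. For
the connectedness assumption in the first part, see the non-convex cover
of L\"oh and Sauer~\cite[Section~1.1]{loehsauer}.

\begin{example}
  The last sentence of~(L) does not extend to non-maximal simplices.
  Cover the surface of genus~$2$ by two one-holed tori that meet in an
  annulus. The comparison maps of the members are zero in degree~$2$,
  but that of the surface is not.
\end{example}

\begin{example}
  The bound in~(W) is sharp for all weights. Let $n \geq 2$ and
  $w_0 + \dots + w_r = n+1$, where all $w_i \geq 1$ and $r<n$. Take the
  barycentric subdivision of a triangulated oriented closed hyperbolic
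  $n$-manifold~$X$. Split the $n+1$ types of barycentres into blocks of
  sizes $w_0,\dots,w_r$, and let $V_i$ be the union of the open stars of
  the barycentres in block~$i$. Then $V_i$ deformation retracts onto a
  complex of dimension~$w_i-1$. Hence (H) and~(L) hold, the multiplicity
  is at most~$n$, and the total weight is~$n+1$. However, $c^n_X \neq 0$.
\end{example}

\begin{example}\label{exa:book}
  The bound in~(W) cannot be improved for aspherical $\pi_1$-injective
  members either. The construction is in the spirit of the mapping tori
  of Kastenholz and Reinhold~\cite{kr}. Write an oriented closed
  connected hyperbolic $3$-manifold~$Y$ as an open book with page~$P$
  and monodromy~$h$. Let $S$ be the double of~$P$, and let $Y'$ be the
  mapping torus of $h \cup \id \colon S \to S$. Define $f \colon Y' \to Y$
  as the usual quotient map on the mapping torus of~$h$, and as the
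  projection onto a page on~$P \times S^1$. Then $f$ has degree~$1$, and
  the epimorphism $\pi_1(S) \to \pi_1(Y)$ factors through the free
  group~$\pi_1(P)$. Let $R$ be its kernel. By Lemma~\ref{lem:magnus},
  the group $H := \pi_1(S)/[R,R]$ is $2$-amenable.

  The mapping torus $X = K(H \rtimes \Z,1)$ is covered by two
  $\pi_1$-injective open sets of type~$K(H,1)$, so the total weight
  is~$4$. But $\pi_1(f)$ factors through
  $\pi_1(Y')/[R,R] \cong H \rtimes \Z$. Thus the image of~$[Y']$
  in~$H_3(X;\R)$ has positive seminorm, and $c_X^3 \neq 0$.
\end{example}

\subsection{Applications}

By Gromov's duality principle, $c_X^n$ is zero if and only if the
$\ell^1$-seminorm vanishes on~$H_n(X;\R)$~\cite[Chapter~6]{frigerio}.
The following statements therefore give vanishing results for simplicial
volume.

\begin{cor}[two vanishing theorems]
  Let $X$ be a path-connected CW-complex and let $k \geq 2$.
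  \begin{enumerate}
  \item Let $X = V \cup V'$ be an open cover, where $V$ is path-connected
    with boundedly acyclic $\pi_1$-image and $V'$ is $k$-amenable
    in~$X$. Then $c_X^n = 0$ for all $n > k$. This applies to the
    classifying space of $A *_C B$ if $A$ is boundedly acyclic and $B$
    is $k$-amenable, whatever $C$ is.
  \item Let $X \to Y$ be a fibration over a path-connected space whose
    fibre is $k$-amenable in~$X$. If $Y$ is covered by $m$ open sets with
    null-homotopic inclusions, then $c_X^n = 0$ for all $n \geq km$.
  \end{enumerate}
\end{cor}
\begin{proof}
  \emph{Ad~1.} Apply Theorem~\ref{thm:main} with the weights $1$ and~$k$.

  \emph{Ad~2.} The preimages of the $m$ sets can be deformed into the
  fibre, so they are $k$-amenable in~$X$. Give each of them weight~$k$.
\end{proof}

L\"oh and Moraschini proved the second part with the amenable category
of the fibre in place of~$k$~\cite{loehmoraschini}; compare
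Remark~\ref{rem:norefine}.

\subsection{Notation}

From now on, coefficients are real unless stated otherwise. We write
$\ell^\infty(S)$ for the bounded functions on a set~$S$. Augmented chain
complexes have $\R$ in degree~$-1$, generated by the empty simplex.

\subsection*{Organisation of this article}

Section~\ref{sec:Hb} provides the algebraic tools, and
Section~\ref{sec:covers} fixes the combinatorics of weighted covers.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:mainproof}.
Section~\ref{sec:bac} contains the Mayer--Vietoris estimate and the
proofs of Theorems~\ref{thm:manifold} and~\ref{thm:converse}.

\section{Preliminaries: bounded cohomology}\label{sec:Hb}

Standard facts that we use without proof can be found in Frigerio's
book~\cite{frigerio}. Throughout this section, $X$ is a path-connected
CW-complex with fundamental group~$\Gamma$ and universal covering
$\pi \colon \widetilde X \to X$.

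\subsection{Bounded cochains and their duals}

Set $L^k := \ell^\infty(\Gamma^{k+1})$ for $k \geq -1$, so that
$L^{-1} = \R$, and set $L^k := 0$ for $k<-1$. Let $\delta$ be the
homogeneous coboundary operator. Inserting the neutral element as first
argument is a bounded contraction of~$L^*$. Hence $L^*$ and its
topological dual complex $(L_*,\partial)$ are exact. For a subgroup
$H \subset \Gamma$, the complex $((L^k)^H)_{k \geq 0}$
computes~$H_b^*(H)$, and inclusions of invariants induce the restriction
maps. We always have $H^1_b(H) = 0$.

Fix a $\Gamma$-map of sets $g \colon \widetilde X \to \Gamma$. For a
singular simplex~$s$ of~$\widetilde X$ with vertices $x_0,\dots,x_k$, let
$\psi(s) \in L_k$ be the evaluation at $(g(x_0),\dots,g(x_k))$. This
defines a $\Gamma$-chain map~$\psi$ from the augmented singular chain
complex to~$L_*$. Let $Y \subset \widetilde X$ be $H$-invariant and let
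$\eta \in (L^q)^H$ be a cocycle. Then $s \mapsto \psi(s)(\eta)$ is a
cocycle on~$H \backslash Y$. It represents the image of~$[\eta]$ under
the canonical map
\[ H^q_b(H) \to H^q(H) \to H^q(H\backslash Y). \]
The analogous description holds with twisted coefficients. By Gromov's
mapping theorem~\cite{vbc,ivanov}, the classifying map induces an
isomorphism $H_b^*(\Gamma) \cong H_b^*(X)$. It identifies $c_X$ with the
canonical map for $H=\Gamma$ and $Y = \widetilde X$.

\subsection{Truncating chain maps}

A \emph{free $H$-complex} is an augmented chain complex~$P$ of
$\R H$-modules that are free in non-negative degrees.

\begin{lem}\label{lem:truncate}
  Let $P$ be a free $H$-complex, let $D$ be an exact complex of
  $\R H$-modules, and let $\Psi \colon P \to D$ be an $H$-chain map. For
  $k \geq 1$, let $Z := \ker(\partial \colon D_{k-1} \to D_{k-2})$. Then
  the class
  \[ o_k(\Psi) := [\partial \circ \Psi_k] \in H^k(\Hom_H(P,Z)) \]
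  depends only on~$\Psi_{-1}$. If it is zero, then some $H$-chain map
  $P \to D$ agrees with~$\Psi$ in degree~$-1$ and vanishes in all
  degrees~$\geq k$.
\end{lem}
\begin{proof}
  Suppose that $\Psi'_{-1} = \Psi_{-1}$. Freeness and exactness give an
  $H$-chain homotopy~$h$ with $\Psi - \Psi' = \partial h + h\partial$.
  Then $\partial\Psi_k - \partial\Psi'_k = (\partial h_{k-1})\partial$
  is a coboundary.

  If $\partial \Psi_k = u \partial$ with $u \in \Hom_H(P_{k-1},Z)$,
  replace $\Psi_{k-1}$ by $\Psi_{k-1} - u$ and all higher components
  by~$0$. The result is a chain map.
\end{proof}

\subsection{Higher amenability}

\begin{lem}\label{lem:heavy}
  If $V \subset X$ is $k$-amenable in~$X$, then there is a $\Gamma$-chain
  map~$\varphi_V$ from the augmented singular chain complex
  of~$\pi^{-1}(V)$ to~$L_*$ that is the identity in degree~$-1$ and zero
  in all degrees~$\geq k$.
\end{lem}
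\begin{proof}
  The module $Z := \ker(\partial \colon L_{k-1} \to L_{k-2})$ is the dual
  of the Banach module $L^{k-1}/\delta(L^{k-2})$. Send
  $(g_0,\dots,g_k)$ to the boundary of the evaluation at this tuple.
  This is a bounded equivariant cocycle with values in~$Z$, a form of
  the $k$-th Johnson class of~\cite{ebm}. Its image in~$H^k(V;Z)$
  is~$o_k(\psi)$, which is therefore zero. Now apply
  Lemma~\ref{lem:truncate}.
\end{proof}

A subset is $k$-amenable in~$X$ if it is homotopy equivalent to a
CW-complex of dimension less than~$k$, or if its path components have
$k$-amenable $\pi_1$-images. The next lemma gives less obvious examples.

\begin{lem}\label{lem:magnus}
  Let $\Lambda \to Q$ be an epimorphism of groups that factors through a
  free group, and let $R$ be its kernel. Then $H := \Lambda/[R,R]$ is
  $2$-amenable, and $H_b^*(H) \cong H_b^*(Q)$.
\end{lem}
\begin{proof}
  The kernel $A := R/[R,R]$ of $H \to Q$ is abelian. So for every dual
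  module~$E$, the bounded $H$-equivariant cochains on~$Q$
  compute~$H_b^*(H;E)$~\cite[Theorem~4.23]{frigerio}. This proves the
  second claim. It also shows that every bounded class in~$H^2(H;E)$
  comes from~$H^2(Q;E^A)$, that is, from an extension~$\widehat Q$
  of~$Q$ by the abelian group~$E^A$. Since $\Lambda \to Q$ factors
  through a free group, it lifts to~$\widehat Q$. The lift maps~$R$
  into~$E^A$ and so descends to~$H$. Thus the extension splits over~$H$.
\end{proof}

\begin{rem}\label{rem:norefine}
  Members of weight~$2$ cannot in general be traded for two amenable
  members. In Lemma~\ref{lem:magnus}, let $Q$ be non-amenable with
  Serre's property~(FA), for example $Q=\mathrm{SL}_3(\Z)$~\cite{serre}.
  Suppose that $K(H,1)$ has an amenable cover of multiplicity at
  most~$2$. The nerve of the components of the lifted cover is then a
  tree, on which $H$ acts with amenable stabilisers. If the abelian
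  normal subgroup~$A$ fixes a point, then so does~$H$, by~(FA).
  Otherwise $A$ determines a canonical end or line, and $H$ preserves
  it. In each case $H$ is amenable, which is a contradiction.
\end{rem}

\subsection{Descents}

For $\mu \in L_k$ and $f \in L^r$, we define $\mu \cdot f \in L^{r-k-1}$
by applying~$\mu$ to the first $k+1$ variables:
\[ (\mu\cdot f)(y) := (-1)^{k(k+1)/2}\,\mu\bigl(x \mapsto f(x,y)\bigr)
   \qquad (y \in \Gamma^{r-k}). \]
The product is zero if $r<k$, and it is scalar multiplication if $k=-1$.
It is $\Gamma$-equivariant. Splitting the sum~$\delta f$ after its first
$k+1$ terms shows that
\begin{equation}\label{eq:leibniz}
  \delta(\mu \cdot f)
  = (\partial \mu) \cdot f + (-1)^{k+1} \mu \cdot \delta f.
\end{equation}

\begin{defi}[descent]
  Let $H \subset \Gamma$, let $q\geq 1$, let $\eta \in (L^q)^H$ be a
  cocycle, and let $P$ be a free $H$-complex. A \emph{descent of~$\eta$
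  on~$P$} is a sequence of $H$-maps $\Phi_j \colon P_j \to L^{q-1-j}$
  with $\Phi_{-1}(1) = \eta$ and $\delta\Phi = \Phi\partial$.
\end{defi}

The component~$\Phi_q$ of a descent takes values in~$L^{-1} = \R$.

\begin{lem}\label{lem:descent}
  In this situation, let $\iota$ be an augmentation-preserving $H$-chain
  map from~$P$ to the singular chain complex of~$\widetilde X$. Let
  $\xi \in H^q(\Hom_H(P,\R))$ be the class of
  $s \mapsto \psi(\iota s)(\eta)$.
  \begin{enumerate}
  \item Every descent~$\Phi$ of~$\eta$ satisfies
    $[\Phi_q] = (-1)^{q(q+1)/2}\,\xi$.
  \item If $\xi = 0$, then $\eta$ has a descent that vanishes in all
    degrees~$\geq q$.
  \end{enumerate}
\end{lem}
\begin{proof}
  By~\eqref{eq:leibniz}, the map $s \mapsto \psi(\iota s) \cdot \eta$ is
  a descent, and it satisfies the first claim. Now apply
  Lemma~\ref{lem:truncate} with $D_j := L^{q-1-j}$ and $k:=q$. In this
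  case $Z$ consists of the constant functions, and $o_q(\Phi) = [\Phi_q]$.
\end{proof}

\section{Preliminaries: weighted covers}\label{sec:covers}

\begin{setup}\label{setup}
  Let $X$, $n$, $U$, $N$, $w$ be as in Theorem~\ref{thm:main}, without
  assuming (H), (L) or~(W). Let $\Gamma := \pi_1(X)$ and let
  $\pi \colon \widetilde X \to X$ be the universal covering. We call
  members of weight~$1$ \emph{light} and all other members \emph{heavy}.
  We fix a total order on~$U$ in which the heavy members come first.
\end{setup}

\subsection{Cells and local groups}

A \emph{$p$-cell} is a pair $\lambda = (\sigma,\widetilde W)$, where
$\sigma = \{V_0 < \dots < V_p\}$ is a simplex of~$N$ with light vertices
and $\widetilde W$ is a path component of
$\pi^{-1}(V_0 \cap \dots \cap V_p)$. There is one $(-1)$-cell, namely
$\emptyset := (\emptyset,\widetilde X)$. The face~$\partial_i\lambda$
consists of $\sigma \setminus \{V_i\}$ and the corresponding component
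that contains~$\widetilde W$.

The group~$\Gamma$ acts on the cells. The stabiliser~$\Gamma_\lambda$
of~$\lambda$ is conjugate to~$\Gamma_W$, where
$W := \pi(\widetilde W) = \Gamma_\lambda\backslash\widetilde W$ is a path
component of~$\bigcap\sigma$. If $\bigcap \sigma$ is path-connected, then
the cells over~$\sigma$ form a single orbit.

We call a $p$-cell $(\sigma,\widetilde W)$ \emph{exceptional} if
$0 \leq p \leq n-2$ and $\sigma$ is a maximal simplex of~$N$. A proper
face of a cell is never exceptional.

\begin{defi}[admissible system]
  A \emph{system of local groups} assigns to each cell~$\lambda$ a
  subgroup $G_\lambda \subset \Gamma$ such that
  \[ G_\emptyset = \Gamma, \qquad
     \Gamma_\lambda \subset G_\lambda \subset
     G^\partial_\lambda := \bigcap_{i} G_{\partial_i\lambda}, \qquad
     G_{\gamma\lambda} = \gamma G_\lambda \gamma^{-1}. \]
  The system is \emph{$n$-admissible} if the following holds for every
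  $p$-cell $\lambda = (\sigma,\widetilde W)$ with $0 \leq p \leq n-2$:
  \begin{itemize}
  \item If $\lambda$ is not exceptional, then the restriction
    $H_b^{n-p}(G_\lambda^\partial) \to H_b^{n-p}(G_\lambda)$ is zero.
  \item If $\lambda$ is exceptional, then the composition
    $H_b^{n-p}(G_\lambda^\partial) \to H_b^{n-p}(\Gamma_\lambda)
    \to H^{n-p}(W)$ is zero.
  \end{itemize}
\end{defi}

The smallest system, $G_\lambda := \Gamma_\lambda$, is the one
underlying~\cite{ivanovleray}. Taking for~$G_\lambda$ the intersection of
the stabilisers of the vertices of~$\lambda$ gives the groups considered
in~\cite{llm}.

\subsection{Colourings}\label{subsec:colour}

We use the colouring technique from Gromov's proof of the vanishing
theorem~\cite{vbc}. Every $\alpha \in H_n(X)$ has the form~$f_*(a)$,
where $f \colon |K| \to X$ is a map from a finite simplicial complex and
$a \in H_n(K)$. After subdividing~$K$, we can choose for each vertex~$v$
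a \emph{colour} $\kappa(v) \in U$ that contains the image of the closed
star of~$v$. Then $f$ maps each simplex into the intersection of its
colours, so $\kappa \colon K \to N$ is a simplicial map. For $x \in |K|$,
the points $|\kappa|(x)$ and $\nu(f(x))$ lie in a common simplex of~$N$,
because all members involved contain~$f(x)$. Therefore,
\begin{equation}\label{eq:nerve}
  |\kappa| \simeq \nu \circ f.
\end{equation}

We order the vertices of~$K$ so that $\kappa$ is weakly increasing. Let
$\widetilde K \to K$ be the pullback of~$\pi$. We lift the colours to
$\widetilde K$ and list the vertices of each simplex in increasing order.
The augmented simplicial chain complex of~$\widetilde K$ is a free
$\Gamma$-complex. Through the lift of~$f$, we regard its simplices as
singular simplices of~$\widetilde X$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

We compute the comparison map from a descent, which we are free to choose
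by Lemma~\ref{lem:descent}. We first construct it on the simplices with
light colours. We then extend it by the product~\eqref{eq:leibniz}, a
step that needs no information on intersections.

\subsection{Bounded cohomology of admissible weighted covers}

\begin{thm}\label{thm:abstract}
  In the situation of Setup~\ref{setup}, assume that \textup{(H)}
  and~\textup{(W)} hold and that there is an $n$-admissible system of
  local groups. If all intersections of $n+1$ distinct members are
  path-connected or empty, then the image of~$c^n_X$ is contained in the
  image of~$H^n(\nu)$.
\end{thm}
\begin{proof}
  Let $\omega \in (L^n)^\Gamma$ be a cocycle.

  \emph{Step~1: non-exceptional cells.} We assign to each non-exceptional
  $p$-cell~$\lambda$ an element $b(\lambda) \in (L^{n-1-p})^{G_\lambda}$,
  in a $\Gamma$-equivariant way, such that $b(\emptyset) = \omega$ and,
  for $p \geq 0$,
  \[ \delta b(\lambda) = \eta(\lambda)
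     := \sum_{i=0}^p (-1)^i b(\partial_i\lambda). \]
  We use induction on~$p$. The element $\eta(\lambda) \in L^{n-p}$ is a
  $G^\partial_\lambda$-invariant cocycle, and it has a
  $G_\lambda$-invariant primitive:
  \begin{itemize}
  \item for $p \leq n-2$, by admissibility;
  \item for $p = n-1$, because $H^1_b(G_\lambda) = 0$;
  \item for $p=n$, because $\eta(\lambda)$ is a constant function;
  \item for $p>n$, because $\eta(\lambda) = 0$, the map~$\delta$ being
    injective on~$L^{-1}$.
  \end{itemize}
  We choose a primitive for one cell in each orbit. Since
  $\Gamma_\lambda \subset G_\lambda$, these choices extend equivariantly.

  \emph{Step~2: exceptional cells.} Let $\lambda = (\sigma,\widetilde W)$
  be an exceptional $p$-cell. The $G_\lambda^\partial$-invariant
  cocycle~$\eta(\lambda)$ is still defined, and its image
  in~$H^{n-p}(W)$ is zero by admissibility. Lemma~\ref{lem:descent} gives
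  a $\Gamma_\lambda$-equivariant descent~$\beta_\lambda$
  of~$\eta(\lambda)$ on the augmented singular chain complex
  of~$\widetilde W$ that vanishes in degrees~$\geq n-p$. Again, we choose
  the~$\beta_\lambda$ equivariantly in~$\lambda$.

  \emph{Step~3: a cocycle on the nerve.} By~(W), every simplex of~$N$ of
  dimension at least~$n$ has only light vertices. Otherwise it would have
  a face with $n$ vertices and total weight greater than~$n$. The cells
  over an $n$-simplex~$\sigma$ form a single orbit, so $b$ takes the same
  value $u(\sigma) \in \R$ on all of them. If $\lambda$ is a cell over an
  $(n+1)$-simplex~$\tau$, then the coboundary of~$u$ takes the value
  $\eta(\lambda) = 0$ on~$\tau$. Thus $u$ is a simplicial $n$-cocycle
  on~$N$.

  We will show that $c^n_X[\omega] = (-1)^{n(n+1)/2} H^n(\nu)[u]$ by
  evaluating both sides on a class $\alpha \in H_n(X)$. Choose $K$, $f$,
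  $a$ and~$\kappa$ as in Section~\ref{subsec:colour}.

  \emph{Step~4: the descent on light simplices.} Let $t$ be a simplex
  of~$\widetilde K$, possibly empty, with light colours
  $\sigma = \{V_0<\dots<V_p\}$. Its image lies in a single
  component~$\widetilde W$ of $\pi^{-1}(\bigcap\sigma)$. We set
  $\lambda := (\sigma,\widetilde W)$ and define~$\Phi(t)$ as follows.
  \begin{itemize}
  \item Let $\lambda$ be non-exceptional. If no colour is repeated
    in~$t$, then $\Phi(t) := b(\lambda)$. Otherwise, $\Phi(t) := 0$.
  \item Let $\lambda$ be exceptional. If each of $V_0,\dots,V_{p-1}$
    occurs exactly once, let $t'$ be the face of colour~$V_p$ and set
    $\Phi(t) := (-1)^{p\dim t'}\beta_\lambda(t')$. Otherwise,
    $\Phi(t) := 0$.
  \end{itemize}
  We check that $\delta\Phi(t) = \Phi(\partial t)$ for non-empty~$t$. If
  no colour is repeated, both sides equal~$\eta(\lambda)$. So suppose that
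  some colour is repeated. A facet of~$t$ with fewer colours than~$t$
  then has a non-exceptional cell and still has a repeated colour, so it
  contributes zero. All other facets have the cell~$\lambda$.

  If $t$ falls under one of the two clauses ``otherwise'', then either
  all facets fall under the same clause or exactly two do not. These two
  arise by deleting one of two consecutive vertices of the same colour.
  They have the same value and opposite signs, so $\Phi(\partial t) = 0$.

  In the remaining case, $\lambda$ is exceptional and
  $j := \dim t' \geq 1$. Then
  \[ \Phi(\partial t) = (-1)^p(-1)^{p(j-1)}\beta_\lambda(\partial t')
     = (-1)^{pj}\delta\beta_\lambda(t') = \delta\Phi(t). \]

  \emph{Step~5: adding the heavy colours.} Let $V^1 < \dots < V^r$ be the
  heavy colours that occur in~$K$. Let $\varphi_i$ be the chain map that
  (H) and Lemma~\ref{lem:heavy} provide for~$V^i$ and $k = w(V^i)$. Every
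  simplex~$s$ of~$\widetilde K$ is uniquely a join
  $s_1 * \dots * s_r * t$ of possibly empty faces, where $s_i$ has
  colour~$V^i$ and $t$ has light colours. We set
  \[ \Phi(s) := \varphi_1(s_1) \cdot \Bigl(\varphi_2(s_2) \cdot
     \bigl(\cdots (\varphi_r(s_r) \cdot \Phi(t)) \cdots\bigr)\Bigr). \]
  This map is $\Gamma$-equivariant and extends the one from Step~4. The
  boundary of a join satisfies
  $\partial(s'*s'') = \partial s' * s'' + (-1)^{\dim s'+1} s' * \partial s''$,
  which matches~\eqref{eq:leibniz}. Hence $\Phi$ is a descent of~$\omega$
  on~$\widetilde K$.

  \emph{Step~6: the top component.} Let $s$ be an $n$-simplex
  of~$\widetilde K$ with set of colours~$\sigma$. If $\sigma$ has $n+1$
  elements, then they are all light and $\Phi(s) = u(\sigma)$. Otherwise,
  $\sigma$ has total weight at most~$n$ by~(W). Since $s$ has $n+1$
  vertices, some colour~$V$ occurs more than $w(V)$ times. We claim that
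  $\Phi(s) = 0$.
  \begin{itemize}
  \item If $V = V^i$ is heavy, then $\dim s_i \geq w(V)$ and so
    $\varphi_i(s_i) = 0$.
  \item If $V$ is light and the cell of~$t$ is non-exceptional, then
    $\Phi(t) = 0$.
  \item If the cell of~$t$ is an exceptional $p$-cell, then $s=t$ by
    maximality. So $\Phi(s)$ is zero by definition, or it equals
    $\pm\beta_\lambda(t')$ with $\dim t' = n-p$, which is zero as well.
  \end{itemize}
  Thus $\Phi_n = \kappa^*u$. By Lemma~\ref{lem:descent}
  and~\eqref{eq:nerve},
  \[ (-1)^{n(n+1)/2} \langle c^n_X[\omega], \alpha\rangle
     = \langle \Phi_n, a \rangle = \langle \kappa^* u, a\rangle
     = \langle H^n(\nu)[u], \alpha \rangle. \]
  The cocycle~$u$ does not depend on~$\alpha$, so this proves the theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By~(L), the system $G_\lambda := \Gamma_\lambda$ is $n$-admissible.

\emph{Ad~1.} By Theorem~\ref{thm:abstract}, the image of~$c^n_X$ lies in
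that of~$H^n(\nu)$. We compose~$c^n_X$ with a linear section
of~$H^n(\nu)$ over its image.

\emph{Ad~2.} All intersections of $n+1$ distinct members are empty. So
the first part applies, and $H^n(|N|) = 0$. \qed

\section{The case of boundedly acyclic members}\label{sec:bac}

Kan and Thurston suspend homology classes of a group~$C$ by amalgamating
two acyclic groups over~$C$~\cite{kanthurston}. We show that, for a
suitable embedding of~$C$, the suspended classes still have positive
seminorm.

\subsection{A bounded Mayer--Vietoris boundary}

\begin{defi}
  A subgroup $C \subset B$ \emph{controls its fusion in~$B$} if for every
  $b \in B$ there is a $c \in C$ such that $bdb^{-1} = cdc^{-1}$ for all
  $d \in C \cap b^{-1}Cb$.
\end{defi}

\begin{thm}\label{thm:mv}
  Let $G = A *_C B$, where $C$ controls its fusion in~$B$, and let
  $q \geq 1$. Then the Mayer--Vietoris boundary map
  $\Delta \colon H_{q+1}(G) \to H_q(C)$ satisfies
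  \[ \|\Delta(\alpha)\|_1 \leq 2q\,\|\alpha\|_1
     \qquad\text{for all } \alpha \in H_{q+1}(G). \]
\end{thm}

No assumption is made on~$A$. The proof projects simplices to the edges
of the Bass--Serre tree. Projections to its vertices are used in a
similar way in~\cite{bbfipp}, for amenable edge groups.

\begin{proof}
  We work with the bar complex $C_j(G) = \R[G^{j+1}]_G$ and its
  $\ell^1$-norm. The Bass--Serre tree has the vertices $gA$ and~$gB$, and
  the edges~$gC$, oriented from~$gA$ to~$gB$. We regard edges as subsets
  of~$G$. For elements $y_0,\dots,y_j$ of one edge, let
  \[ \langle y_0,\dots,y_j\rangle
     := [\,y_0^{-1}y_1 \mid \dots \mid y_{j-1}^{-1}y_j\,] \in C_j(C). \]
  Its boundary is the alternating sum of the symbols with one entry
  omitted. The symbol is invariant under left translations by~$G$, and
  under all maps between edges that commute with the right action of~$C$.

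  \emph{Step~1: transport between edges.} Choose a map
  $\rho_A \colon A \to C$ that is equivariant for left multiplication
  by~$C$. Choose representatives~$b_i$ of the double cosets
  $C\backslash B/C$, and choose elements $c_i \in C$ for them as in the
  definition of fusion control. Set
  \[ \rho_B(c b_i c') := c c_i c' \qquad (c,c' \in C). \]
  This is well defined: if $cb_ic' = b_i$, then
  $c = b_i c'^{-1} b_i^{-1} = c_i c'^{-1} c_i^{-1}$, and so
  $cc_ic' = c_i$. The map $\rho_B \colon B \to C$ is equivariant on both
  sides.

  For distinct edges $e = gC$ and~$e'$ with a common vertex~$gA$ or~$gB$,
  define
  \[ t_{e,e'} \colon e' \to e, \qquad x \mapsto g\,\rho(g^{-1}x), \]
  where $\rho$ is $\rho_A$ or~$\rho_B$, respectively. This map does not
  depend on~$g$, and $t_{he,he'}(hx) = h\,t_{e,e'}(x)$ for all $h \in G$.
  At a $B$-vertex it commutes with the right action of~$C$, so it is a
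  bijection. However, $t_{e,e'}$ and $t_{e',e}$ need not be inverse to
  each other. We repair this by averaging.

  For each unordered pair of distinct edges that meet in a $B$-vertex,
  choose one of its two orderings by an independent fair coin. The
  distribution of the outcome~$o$ is $G$-invariant. If $(e,e')$ is the
  chosen ordering, set $t^o_{e,e'} := t_{e,e'}$ and
  $t^o_{e',e} := t_{e,e'}^{-1}$. At $A$-vertices, set $t^o := t$.

  Given $x \in G$ and an edge~$e$, let $xC = e_0, e_1,\dots,e_l = e$ be
  the consecutive edges of the shortest path that contains $xC$ and~$e$.
  Define
  \[ p^o_e(x) := t^o_{e_l,e_{l-1}} \circ \dots \circ t^o_{e_1,e_0}(x) \in e. \]
  Then $p^{ho}_{he}(hx) = h\,p^o_e(x)$ for all $h\in G$, and
  $p^o_e(x) = x$ for all $x \in e$.

  \emph{Step~2: a chain map.} Let $\varepsilon_e(x,y) \in \{0,\pm1\}$ be
  the coefficient of~$e$ in the geodesic from~$xA$ to~$yA$. We define
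  \[ \theta(x_0,\dots,x_{j+1}) := \mathbb{E}\Bigl(\sum_e
     \varepsilon_e(x_0,x_1)\,
     \bigl\langle p^o_e(x_1),\dots,p^o_e(x_{j+1})\bigr\rangle\Bigr). \]
  Here $\mathbb{E}$ is the expectation over~$o$. It is a finite average,
  since only finitely many coins are involved. The expression is
  $G$-invariant and so defines a map
  $\theta \colon C_{j+1}(G) \to C_j(C)$. From
  $\varepsilon_e(x_1,x_2) - \varepsilon_e(x_0,x_2) = -\varepsilon_e(x_0,x_1)$
  we obtain $\theta\partial = -\partial\theta$.

  \emph{Step~3: the norm of~$\theta$.} Fix~$o$ and a tuple
  $(x_0,\dots,x_{q+1})$. The edges of the geodesic from~$x_0A$ to~$x_1A$
  come in consecutive pairs $e,e'$ that meet in a $B$-vertex~$v$. Their
  coefficients are $+1$ and~$-1$. We say that $x \in G$ \emph{branches
  off at~$v$} if the shortest path that starts at~$v$ and contains the
  edge~$xC$ begins with neither $e$ nor~$e'$.

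  If this path begins with~$e$, then $p^o_{e'}(x) = t^o_{e',e}(p^o_e(x))$
  by definition. If it begins with~$e'$, the same equation holds, because
  $t^o_{e',e}$ is the inverse of~$t^o_{e,e'}$. Moreover, $t^o_{e',e}$
  commutes with the right action of~$C$. Hence the terms of $e$ and~$e'$
  cancel unless one of $x_1,\dots,x_{q+1}$ branches off at~$v$.

  Each element branches off at no more than one vertex of the geodesic.
  The element~$x_1$ branches off at none, since the edge~$x_1C$ contains
  the endpoint~$x_1A$. So at most $q$ pairs survive, and $\theta$ has
  norm at most~$2q$ on~$C_{q+1}(G)$.

  \emph{Step~4: $\theta$ induces~$\pm\Delta$.} On~$C_*(A)$, the
  map~$\theta$ is zero, because $x_0A = x_1A$. For $x_0,x_1 \in B$, the
  geodesic from~$x_0A$ to~$x_1A$ is the chain $x_0C - x_1C$. Define
  $s \colon C_j(B) \to C_j(C)$ by
  \[ s(x_0,\dots,x_j) := \mathbb{E}\bigl\langle
     p^o_{x_0C}(x_0),\dots,p^o_{x_0C}(x_j)\bigr\rangle. \]
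  Then $s$ is the identity on~$C_*(C)$. In
  $(\partial s - s\partial)(x_0,\dots,x_{j+1})$, all terms cancel except
  the two in which $x_0$ is omitted. Therefore
  $\theta = \partial s - s\partial$ on~$C_*(B)$.

  The union of the bar constructions of $A$ and~$B$ along that of~$C$ is
  a $K(G,1)$~\cite[Section~II.7]{brown}. So $\alpha$ is represented by a
  cycle $a+b$ with $a \in C_{q+1}(A)$ and $b \in C_{q+1}(B)$. The cycle
  $z := \partial b = -\partial a$ lies in~$C_q(C)$ and
  represents~$\pm\Delta(\alpha)$. Since
  $\theta(a+b) = \partial s(b) - z$, the claim follows from Step~3.
\end{proof}

\subsection{Labelled Thompson groups}

Let $\cantor := \{0,1\}^\N$ be the Cantor set, with the standard action
of Thompson's group~$\TV$. For a discrete group~$C$, the \emph{labelled
Thompson group}~$\TV(C)$ is the semidirect product of the group of
continuous maps $\cantor \to C$ with~$\TV$. We use the following result.

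\begin{thm}[\cite{wwzz}]\label{thm:wwzz}
  For every group~$C$, the group~$\TV(C)$ is boundedly acyclic. If $C$ is
  finitely presented, then so is~$\TV(C)$.
\end{thm}

The first statement is due to Wu, Wu, Zhao and Zhou, who attribute the
second to Thompson.

For a non-empty proper clopen set $I \subset \cantor$, let
$\iota_I \colon C \to \TV(C)$ send~$c$ to the map with value~$c$ on~$I$
and value~$1$ elsewhere. We identify~$C$ with its image under one such
embedding.

\begin{lem}\label{lem:thompson}
  The subgroup~$C$ controls its fusion in~$\TV(C)$, and the map
  $H_q(C) \to H_q(\TV(C))$ is zero for all $q \geq 1$.
\end{lem}

The second claim also follows from the acyclicity of~$\TV(C)$, proved by
Palmer and Wu~\cite{palmerwu}. We give a direct argument, modelled on the
one for mitotic groups~\cite{bdh}.

\begin{proof}
  Fix $\xi \in I$. Let $b = (f,\gamma) \in \TV(C)$ and
  $d \in C\setminus\{1\}$. Then $bdb^{-1}$ is the map with the non-trivial
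  value $f(x)df(x)^{-1}$ at each $x \in \gamma I$ and with value~$1$
  elsewhere. If it lies in~$C$, then $\gamma I = I$ and the map is
  constant on~$I$. So it equals~$cdc^{-1}$ for $c := f(\xi)$. This proves
  the first claim.

  For a clopen set~$J$, let $B_J$ be the subgroup of all $(f,\gamma)$ such
  that $f$ and $\gamma$ are trivial outside~$J$. We show by induction
  on~$q$ that $\iota_I \colon C \to B_J$ is zero on~$H_q$ for all clopen
  sets $\emptyset \neq I \subsetneq J$. Choose a clopen partition
  $J = J_0 \sqcup J_1$ such that each $I_i := I \cap J_i$ is a non-empty
  proper subset of~$J_i$. Then $\iota_I$ factors as
  \[ C \to C \times C \to B_{J_0} \times B_{J_1} \to B_J, \]
  through the diagonal and $\iota_{I_0} \times \iota_{I_1}$. By the
  K\"unneth formula and the induction hypothesis,
  $H_q(\iota_I) = H_q(\iota_{I_0}) + H_q(\iota_{I_1})$ as maps
  to~$H_q(B_J)$. The three embeddings are conjugate in~$B_J$, because
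  $\TV \cap B_J$ acts transitively on the non-empty proper clopen subsets
  of~$J$. So the three maps are equal, and hence zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}

Assume~(1), and set $n := p+q$ and $w \equiv 1$. A cover as in~(2)
satisfies (H), (L) and~(W), and its multiplicity is $p+1 \leq n$. So
Theorem~\ref{thm:main} gives~(2).

Now assume that (1) fails. Then $H_q(C)$ contains a class of positive
seminorm. Define
\[ G_0 := C, \qquad G_{k+1} := \TV(G_k) *_{G_k} \TV(G_k). \]
By Lemma~\ref{lem:thompson} and the Mayer--Vietoris sequence, each map
$\Delta \colon H_{q+k+1}(G_{k+1}) \to H_{q+k}(G_k)$ is surjective. By
Theorem~\ref{thm:mv}, a preimage of a class of positive seminorm has
positive seminorm. Hence the comparison map of~$G_p$ is non-zero in
degree~$p+q$.

It remains to construct the cover. We build inductively a
$K(G_k,1)$-complex~$X_k$ with an open cover $V_0,\dots,V_k$ such that all
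intersections are non-empty, path-connected and $\pi_1$-injective. The
intersection of all members will have fundamental group~$C$, and every
other intersection will have fundamental group~$\TV(G_j)$ for some~$j$.

Start with $X_0 = V_0 = K(C,1)$. Given~$X_k$, let $Y^-$ and $Y^+$ be two
copies of a $K(\TV(G_k),1)$-complex. Let
\[ X_{k+1} := Y^- \cup \bigl(X_k \times [-1,1]\bigr) \cup Y^+ \]
be the double mapping cylinder of cellular maps that induce the
embeddings of~$G_k$. This is a $K(G_{k+1},1)$-complex, in which $Y^\pm$
and $X_k$ are $\pi_1$-injective. It has the open cover
\begin{align*}
  V'_i &:= Y^- \cup \bigl(X_k \times [-1,0)\bigr)
          \cup \bigl(V_i \times [-1,1)\bigr) \qquad (0 \leq i \leq k),\\
  V'_{k+1} &:= \bigl(X_k \times (0,1]\bigr) \cup Y^+.
\end{align*}
The set~$V'_{k+1}$ deformation retracts onto~$Y^+$. For
$\emptyset \neq I \subset \{0,\dots,k\}$, the set
$\bigcap_{i\in I}V'_i$ deformation retracts onto~$Y^-$, and its
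intersection with~$V'_{k+1}$ is $\bigl(\bigcap_{i \in I}V_i\bigr)\times(0,1)$.
This completes the induction. By Theorem~\ref{thm:wwzz}, the cover
of~$X_p$ is of the kind described in~(2). So (2) fails. \qed

\subsection{Proof of Theorem~\ref{thm:manifold}}

Let $q := n-1$, and let $C$ be the fundamental group of an oriented
closed connected hyperbolic $q$-manifold. Its fundamental class
$z \in H_q(C)$ is rational and has positive seminorm~\cite{vbc}. The
group $B := \TV(C)$ is finitely presented and boundedly acyclic
(Theorem~\ref{thm:wwzz}). Choose classifying spaces $Y_C \subset Y_B$
that realise the embedding $C \subset B$.

By Serre's finiteness theorem, taking fundamental classes is a natural
isomorphism $\Omega^{\mathrm{fr}}_q(\,\cdot\,) \otimes \Q \cong
H_q(\,\cdot\,;\Q)$ from rational framed bordism to rational homology. The
class~$z$ maps to zero in~$H_q(B;\Q)$ by Lemma~\ref{lem:thompson}. So
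there are an integer $k \neq 0$, an oriented closed $q$-manifold~$\Sigma$,
and a map $\Sigma \to Y_C$ representing~$kz$ that extends to a map
$h \colon T \to Y_B$ on an oriented compact $n$-manifold~$T$ with
$\partial T = \Sigma$. By forming connected sums, we may assume that
$\Sigma$ and~$T$ are connected.

Since $B$ is finitely presented and $n \geq 4$, we can make $\pi_1(h)$ an
isomorphism by surgery in the interior
of~$T$~\cite[Chapter~1]{wall}. First, connected sums with
$S^1 \times S^{n-1}$ make it surjective. Its kernel is then normally
generated by finitely many elements. These are represented by disjoint
embedded circles with trivial normal bundle, and surgery on the circles
kills the kernel.

Let $M$ be the double of~$T$. Two copies of~$h$ define a map
\[ f \colon M \to Y_B \cup_{Y_C} Y_B = K(B *_C B,1). \]
By naturality of the Mayer--Vietoris sequence,
$\Delta(f_*[M]) = \pm kz$. Theorem~\ref{thm:mv} and
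Lemma~\ref{lem:thompson} now show that
\[ \|M\| \geq \|f_*[M]\|_1 \geq \frac{|k|\,\|z\|_1}{2(n-1)} > 0. \]
Let $V_0$ and $V_1$ be the two copies of~$T$, each enlarged by an open
collar. Their intersection $\Sigma \times (-1,1)$ is connected, and their
fundamental groups are isomorphic to~$B$. They are $\pi_1$-injective,
because folding retracts~$M$ onto either copy of~$T$. \qed

\end{document}
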